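\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\an}{\mathrm{an}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Cohomologically full rings and Euler's formula}
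\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a reduced standard graded algebra over a field of characteristic $0$ that is Du Bois away from the irrelevant ideal $\m$, and suppose that $H^i_\m(R)$ is finitely generated. Dao, De Stefani and Ma proved that $R$ is $i$-cohomologically full exactly when $H^i_\m(R)$ is generated in degree $0$. We give a short proof of this theorem that uses no $\Ext$ modules, local duality or $D$-modules. Its main step is to differentiate a \v{C}ech cochain. The proof also shows that a single square-zero thickening detects fullness of such a ring. In addition, we shorten the proof of their general criterion for fullness in terms of $\Ext$ modules, in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Rings in this note are commutative and Noetherian, with $1$. Given an ideal $I$ in a polynomial ring $S$, a question of Eisenbud, Musta\c{t}\u{a} and Stillman \cite[Question 6.2]{EMS} asks when the maps $\Ext^j_S(S/I,S)\to H^j_I(S)$ are injective. Dao, De Stefani and Ma \cite{DDM} showed that the answer is the following property of the ring $S/I$.

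\begin{Definition}[{\cite{DDM}}]\label{def}
A \emph{thickening} of a local ring $(B,\fa)$ is a surjection $(T,\n)\twoheadrightarrow B$ from a local ring, with nilpotent kernel, such that $T$ and $B$ have the \emph{same characteristic}: both contain a field, or neither does. The ring $B$ is \emph{$i$-cohomologically full} if $H^i_\n(T)\to H^i_\fa(B)$ is onto for each of its thickenings. A standard graded algebra $(R,\m)$ over a field is \emph{$i$-cohomologically full} if $R_\m$ is.
\end{Definition}

Our subject is their characterization of this property for graded rings \cite[Theorem 5.3]{DDM}: \emph{if $R$ is a reduced standard graded algebra over a field of characteristic $0$, if $R_P$ is Du Bois for every prime $P\neq\m$, and if $H^i_\m(R)$ is finitely generated, then $R$ is $i$-cohomologically full if and only if $H^i_\m(R)_0$ generates $H^i_\m(R)$.} We reprove it, under the same hypotheses, as Theorem \ref{main}. Write $R=S/I$, where $S$ has $n$ variables. The proof has three steps, which compare with the original ones as follows.

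\begin{enumerate}
\item \emph{Reduction to the rings $S/I^e$.} In \cite[Proposition 2.1]{DDM} one completes, lifts $S\to R$ to a thickening $T$, and adjoins variables to make the lift surjective. The new variables are then removed one at a time, using local duality and a spectral sequence. We observe that the lift need not be surjective: any lift kills a power of $I$, and this already finishes the argument. See Lemma \ref{lift}.

\item \emph{Generation in degree zero.} In \cite[Lemma 5.1]{DDM} one dualizes, embeds $\Ext^{n-i}_S(R,S)$ in $H^0_\m(H^{n-i}_I(S))$, and applies the structure theorem of Ma and Zhang for Eulerian graded $D$-modules \cite[Theorem 1.2]{MZ}. We replace all of this by Euler's formula for Laurent polynomials. Only the thickening $S/I^2$ is needed. See Lemma \ref{euler}.

\item \emph{Lifting in degree zero.} This is where the Du Bois hypothesis enters, and here we claim nothing new. The paper \cite{DDM} quotes the statement from Ma, Schwede and Shimomoto \cite{MSS}. We deduce it, by their argument, from Du Bois's classical theorem that $H^j(X^{\an},\CC)$ surjects onto $H^j(X,\OO_X)$. See Lemma \ref{zero}.
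\end{enumerate}

Step (2) has several precedents. The idea of controlling degrees in local cohomology by Euler's formula is taken from \cite{MZ}. That derivations send $I^{e+1}$ into $I^e$ is the basis of Hartshorne's algebraic de Rham complex \cite{Har}, which Chen, Dirks and Olano \cite{CDO} recently related to the question of \cite{EMS}. For $i=1$ and $\Proj R$ smooth, Lemma \ref{euler} is close to Ein's use of the first infinitesimal neighborhood to prove projective normality \cite{Ein}; compare the proof of \cite[Lemma 5.3]{ACLR}. As for step (1), the lift itself is already constructed in \cite{DDM}, and Koll\'ar and Kov\'acs \cite[Section 1]{KK} note that in characteristic $0$ it suffices to consider thickenings over the ground field.

Section 2 contains the three lemmas, and Section 3 deduces the theorem. Section 4, which is not needed for the theorem, applies step (1) to the $\Ext$ criterion \cite[Proposition 2.1]{DDM}, including its mixed characteristic case.

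\section{Lifting local cohomology classes}

In this section and the next, $S=k[x_1,\dots,x_n]$ is a standard graded polynomial ring over a field, $\m=(x_1,\dots,x_n)$, and $R=S/I$ for a homogeneous ideal $I\subseteq\m$. We fix $i\geq0$ and write
\[
H=H^i_\m(R),\qquad \pi_e\colon H^i_\m(S/I^e)\longrightarrow H\quad(e\geq1).
\]
The natural maps $\pi_e$ are $S$-linear and preserve degrees. Localizing at $\m$ does not change them, since their sources and target are $\m$-torsion.

\subsection{Arbitrary thickenings}
We recall that a field $k$ is separable, and hence formally smooth, over its prime field $\mathbb{F}$ \cite[Theorems 26.3 and 26.9]{Mat}. That is, if $N$ is a nilpotent ideal of an $\mathbb{F}$-algebra $T$, then every ring map $k\to T/N$ lifts to $T$.

\begin{Lemma}\label{lift}
The ring $R$ is $i$-cohomologically full if and only if $\pi_e$ is surjective for all $e$.
\end{Lemma}

\begin{proof}
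The condition is necessary because $(S/I^e)_\m$ is a thickening of $R_\m$. Conversely, let $(T,\n)\twoheadrightarrow R_\m$ be a thickening with kernel $N$, and choose $e$ with $N^e=0$. As $T$ contains a field, $k\to R_\m$ lifts to $T$. Choosing preimages of the $x_j$, we extend this lift to a ring map $\varphi\colon S\to T$ that lifts $S\to R_\m$. Then $\varphi(I)\subseteq N$, so $\varphi(I^e)=0$. Since $\n=\varphi(\m)T+N$ is the radical of $\varphi(\m)T$, the map $\pi_e$ factors as
\[
H^i_\m(S/I^e)\longrightarrow H^i_\m(T)=H^i_\n(T)\longrightarrow H.
\]
If $\pi_e$ is surjective, then so is the second arrow.
\end{proof}

\subsection{Nonzero degrees}
The next lemma says that a class of nonzero degree that lifts to $S/I^2$ is never a minimal generator.

\begin{Lemma}\label{euler}
Suppose $k$ has characteristic $0$. If $d\neq0$ and $\eta\in H_d$ lies in the image of $\pi_2$, then $\eta\in R_1H_{d-1}$.
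\end{Lemma}

\begin{proof}
Let $(C,\delta)$ be the \v{C}ech complex
\[
0\to S\to\bigoplus_jS_{x_j}\to\cdots\to S_{x_1\cdots x_n}\to0,
\]
so that $H^i_\m(S/I^e)=H^i(C/I^eC)$. Cochains are tuples of Laurent polynomials, and the components of $\delta$ are inclusions up to sign. Hence $\partial_j=\partial/\partial x_j$ acts on $C$ and commutes with $\delta$. The Leibniz rule gives $\partial_j(I^2C)\subseteq IC$.

By hypothesis, $\eta$ is represented by a cochain $c\in C^i$, homogeneous of degree $d$, with $\delta c\in I^2C$. Then $\delta(\partial_jc)=\partial_j(\delta c)\in IC$, so $\partial_jc$ represents a class $\eta_j\in H_{d-1}$. Euler's formula $d\cdot c=\sum_jx_j\partial_jc$, which is immediate on Laurent monomials, now gives
\[
\eta=\frac1d\sum_{j=1}^nx_j\eta_j.\qedhere
\]
\end{proof}

\begin{Example}
Let $R=\CC[s^4,s^3t,st^3,t^4]$, with the four generators in degree $1$, and let $i=1$. Then $H$ is spanned by the class of $s^2t^2$, which has degree $1$. Lemma \ref{euler} shows that $\pi_2=0$, so $R$ is not $1$-cohomologically full.
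\end{Example}

\subsection{Degree zero}
Recall that a reduced separated scheme $Y$ of finite type over a field of characteristic $0$ is \emph{Du Bois} if $\OO_Y\to\mathbf{R}\epsilon_*\OO_{Y_\bullet}$ is a quasi-isomorphism for one, equivalently every, hyperresolution $\epsilon\colon Y_\bullet\to Y$. This is a condition on stalks. We need two standard facts.
\begin{enumerate}
\item[(a)] For any extension $K$ of the ground field, $Y$ is Du Bois if and only if $Y_K$ is, and if and only if $Y\times\Gm$ is. Indeed, both projections to $Y$ are faithfully flat and pull $Y_\bullet$ back to a hyperresolution, so flat base change applies.
\item[(b)] If $Y$ is projective over $\CC$ and Du Bois, then the natural map $H^j(Y^{\an},\CC)\to H^j(Y^{\an},\OO_{Y^{\an}})$ is surjective for all $j$. This is due to Du Bois \cite{DB}; see also \cite{Kov}.
\end{enumerate}
The use of the constant sheaf in the next proof follows \cite[Lemma 3.1]{MSS}.

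\begin{Lemma}\label{zero}
Suppose $k$ has characteristic $0$ and $R_P$ is Du Bois for every prime $P\neq\m$. Then the image of every $\pi_e$ contains $H_0$.
\end{Lemma}

\begin{proof}
If $i=0$, then $H_0\subseteq R_0=k$ is zero unless $I$ is $\m$-primary, in which case $\pi_e$ is the surjection $S/I^e\to R$. So let $i\geq1$, and put $X=\Proj R$ and $X_e=\Proj S/I^e$. The usual comparison of sheaf cohomology with local cohomology gives a commutative square
\[
\begin{array}{ccc}
H^{i-1}(X_e,\OO_{X_e})&\stackrel{\rho}{\longrightarrow}&H^{i-1}(X,\OO_X)\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
H^i_\m(S/I^e)_0&\stackrel{\pi_e}{\longrightarrow}&H_0
\end{array}
\]
whose vertical maps are surjective. It is thus enough to prove that $\rho$ is surjective.

Since $\Spec R_{x_j}\cong D_+(x_j)\times\Gm$, the scheme $X$ is Du Bois by (a). The ideal $I$ is defined over a finitely generated subfield of $k$, and this subfield embeds in $\CC$. By (a) and flat base change, we may therefore assume $k=\CC$. Now $X_e^{\an}$ and $X^{\an}$ have the same underlying topological space, and the map of sheaves $\CC\to\OO_{X^{\an}}$ factors through $\OO_{X_e^{\an}}$. By (b), the map $H^{i-1}(\OO_{X_e^{\an}})\to H^{i-1}(\OO_{X^{\an}})$ is surjective. This map is $\rho$, because algebraic and analytic coherent cohomology agree on projective space \cite{GAGA}.
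\end{proof}

\section{The characterization of cohomologically full graded algebras}

The three lemmas combine to give the theorem. The equivalence of (1) and (3) below is \cite[Theorem 5.3]{DDM}; condition (2) is a by-product of the proof.

\begin{Theorem}\label{main}
Let $R=S/I$ be a reduced standard graded algebra over a field of characteristic $0$, with $R_P$ Du Bois for every prime $P\neq\m$. If $H^i_\m(R)$ is finitely generated, then the following are equivalent:
\begin{enumerate}
\item $R$ is $i$-cohomologically full.
\item The natural map $H^i_\m(S/I^2)\to H^i_\m(R)$ is surjective.
\item $H^i_\m(R)_0$ generates $H^i_\m(R)$ as an $R$-module.
\end{enumerate}
\end{Theorem}

\begin{proof}
$(1)\Rightarrow(2)$ holds because $(S/I^2)_\m$ is a thickening of $R_\m$.

$(2)\Rightarrow(3)$. Lemma \ref{euler} gives $H_d=R_1H_{d-1}$ for all $d\neq0$. As $H$ is finitely generated, $H_d=0$ for $d\ll0$. By increasing induction on $d$, we get $H_d=0$ for $d<0$ and $H_d=R_dH_0$ for $d\geq0$.

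$(3)\Rightarrow(1)$. By Lemma \ref{zero}, the image of each $\pi_e$ is a submodule of $H$ containing $H_0$, so it equals $H$. Now apply Lemma \ref{lift}.
\end{proof}

\begin{Remark}
We record two further consequences of Lemma \ref{euler}.
\begin{enumerate}
\item The implications $(1)\Rightarrow(2)\Rightarrow(3)$ use neither reducedness nor the Du Bois hypothesis. Thus, for any standard graded algebra in characteristic $0$, if $H$ is finitely generated and $\pi_2$ is surjective, then $H_{<0}=0$. In characteristic $0$, this gives the Kodaira-type vanishing in the last assertion of \cite[Theorem 4.7]{DDM} from first-order lifting alone.

\item For $k=\CC$, Theorem \ref{main} holds without finite generation if (3) is replaced by the condition that $H_0$ generates $H_{\geq0}$. Lemma \ref{euler} shows that (2) implies this condition. For the return to (1), we use \cite[Theorem C]{MSS}: under our other hypotheses, $\Ext^j_S(R,S)\to H^j_I(S)$ is injective in degrees $\geq-n$ for all $j$. By graded local duality, the image of each $\pi_e$ then contains $H_{\leq0}$, which generates $H$.
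\end{enumerate}
\end{Remark}

\section{Application: the Ext criterion in every characteristic}

We close by carrying the proof of Lemma \ref{lift} over to local rings. A regular local ring is \emph{unramified} when its completion has the form $V[[y_1,\dots,y_r]]$, where $V$ is either a field or a complete discrete valuation ring whose maximal ideal is generated by a prime number $p$. In the second case $V$ has the following lifting property \cite[$0_{\mathrm{IV}}$, 19.8.6(i)]{EGA}: if $N$ is a proper ideal of a complete local ring $T$, then every local map $V\to T/N$ lifts to a local map $V\to T$.

\begin{Proposition}[{\cite[Proposition 2.1]{DDM}}]\label{local}
Let $(A,\fa)$ be an unramified regular local ring of dimension $n$, and let $B=A/J$ be a nonzero quotient of the same characteristic. The following are equivalent:
\begin{enumerate}
\item $B$ is $i$-cohomologically full.
\item $H^i_\fa(A/J^e)\to H^i_\fa(B)$ is surjective for all $e\geq1$.
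\item $\Ext^{n-i}_A(B,A)\to H^{n-i}_J(A)$ is injective.
\end{enumerate}
\end{Proposition}

\begin{proof}
By local duality, (2) says that $\Ext^{n-i}_A(B,A)\to\Ext^{n-i}_A(A/J^e,A)$ is injective for all $e$. The direct limit of the targets is $H^{n-i}_J(A)$, so $(2)\Leftrightarrow(3)$. Each $A/J^e$ is a thickening of $B$, so $(1)\Rightarrow(2)$.

Assume (2), and let $(T,\n)\twoheadrightarrow B$ be a thickening whose kernel $N$ satisfies $N^e=0$. Completion does not change the local cohomology maps in question, so we may take $T$ and $B$ complete and $A=V[[y_1,\dots,y_r]]$. The map $V\to B$ lifts to $T$: use formal smoothness over the prime field if $V$ is a field, and the property recalled above otherwise. Since $T$ is complete, choosing preimages of the $y_j$ in $\n$ extends this to a lift $A\to T$ of $A\to B$. The lift kills $J^e$, and $\n=\fa T+N$. Hence the surjection $H^i_\fa(A/J^e)\to H^i_\fa(B)$ factors through $H^i_\fa(T)=H^i_\n(T)$, which proves (1).
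\end{proof}

\begin{Remark}
The remaining conditions in \cite[Proposition 2.1]{DDM} ask for (2) or (3) over all presentations of $B$ by regular local rings of the same characteristic, or with the powers $J^e$ replaced by other subideals of $J$ having the same radical. Each follows from (1) by the first paragraph of the proof, which does not use that $A$ is unramified, and each contains (2) or (3) as a special case. So they are all equivalent to (1).
\end{Remark}

\begin{thebibliography}{ACLR23}

\bibitem[ACLR23]{ACLR}
V.~Antonelli, G.~Casnati, A.~F. Lopez, and D.~Raychaudhury, \emph{On varieties with Ulrich twisted conormal bundles}, arXiv:2306.00113.

\bibitem[CDO26]{CDO}
Q.~Chen, B.~Dirks, and S.~Olano, \emph{Filtrations on local cohomology and injectivity theorems}, arXiv:2609.16196.

\bibitem[DDM21]{DDM}
H.~Dao, A.~De~Stefani, and L.~Ma, \emph{Cohomologically full rings}, Int. Math. Res. Not. IMRN (2021), no.~17, 13508--13545. Statement numbers refer to arXiv:1806.00536.

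\bibitem[DB81]{DB}
P.~Du~Bois, \emph{Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere}, Bull. Soc. Math. France \textbf{109} (1981), 41--81.

\bibitem[Ein88]{Ein}
L.~Ein, \emph{Vanishing theorems for varieties of low codimension}, Algebraic geometry (Sundance, UT, 1986), Lecture Notes in Math. 1311, Springer, 1988, 71--75.

\bibitem[EMS00]{EMS}
D.~Eisenbud, M.~Musta\c{t}\u{a}, and M.~Stillman, \emph{Cohomology on toric varieties and local cohomology with monomial supports}, J. Symbolic Comput. \textbf{29} (2000), 583--600.

\bibitem[Gro64]{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, premi\`ere partie}, Publ. Math. IH\'ES \textbf{20} (1964).

\bibitem[Har75]{Har}
R.~Hartshorne, \emph{On the de Rham cohomology of algebraic varieties}, Publ. Math. IH\'ES \textbf{45} (1975), 5--99.

\bibitem[KK20]{KK}
J.~Koll\'ar and S.~J. Kov\'acs, \emph{Deformations of log canonical and $F$-pure singularities}, Algebr. Geom. \textbf{7} (2020), 758--780.

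\bibitem[Kov99]{Kov}
S.~J. Kov\'acs, \emph{Rational, log canonical, Du Bois singularities: on the conjectures of Koll\'ar and Steenbrink}, Compositio Math. \textbf{118} (1999), 123--133.

\bibitem[MSS17]{MSS}
L.~Ma, K.~Schwede, and K.~Shimomoto, \emph{Local cohomology of Du Bois singularities and applications to families}, Compos. Math. \textbf{153} (2017), 2147--2170.

\bibitem[MZ14]{MZ}
L.~Ma and W.~Zhang, \emph{Eulerian graded $\mathcal{D}$-modules}, Math. Res. Lett. \textbf{21} (2014), 149--167.

\bibitem[Mat86]{Mat}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge Studies in Advanced Mathematics 8, Cambridge University Press, 1986.

\bibitem[Ser56]{GAGA}
J.-P. Serre, \emph{G\'eom\'etrie alg\'ebrique et g\'eom\'etrie analytique}, Ann. Inst. Fourier \textbf{6} (1956), 1--42.

\end{thebibliography}

\end{document}
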